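\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}

\def\C{\mathbb C}
\def\F{\mathbb F}
\def\R{\mathbb R}
\def\la{\langle}
\def\ra{\rangle}
\def\ot{\otimes}
\def\SPX{SP(X)}
\def\CX{\mathcal C(X)}
\def\cL{\mathcal L}
\def\cR{\mathcal R}
\def\ran{\operatorname{ran}}
\def\rank{\operatorname{rank}}
\def\tr{\operatorname{tr}}

\begin{document}
\title[Local automorphisms of posets of idempotents]{Local automorphisms of the poset of idempotents on Hilbert and Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a real or complex Hilbert space of any infinite dimension. We show that a map on the poset of idempotents on $H$ is an automorphism as soon as it agrees with some automorphism at each pair $P,Q$ with $PQ=0$. This removes both continuity and separability from a theorem of Moln\'ar on 2-local automorphisms, and it weakens the local condition. We also determine all separable infinite dimensional Banach spaces for which the 2-local automorphisms of the poset of idempotents are automorphisms. The exceptions are the indecomposable spaces which are isomorphic to a proper subquotient of themselves, and such spaces exist. Finally, Moln\'ar's results on projections and on selfadjoint operators are extended to nonseparable Hilbert spaces.
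\end{abstract}
\maketitle

The yes-no questions about a quantum system are represented by the projections on a Hilbert space. If selfadjointness is dropped, one arrives at the poset of idempotents, which makes sense on every Banach space. This paper deals with the extent to which the automorphisms of that poset can be recognized from their local behaviour.

A map of a structure into itself is a \emph{2-local automorphism} if at any two points it agrees with an automorphism, which may depend on the points. The notion is due to \v Semrl \cite{Sem97}, who showed that such maps on the full operator algebra of a separable infinite dimensional Hilbert space are automorphisms. For the operator algebras of other spaces, including nonseparable ones, see \cite{AK, Fos, Mol03}. Moln\'ar \cite{Mol01} took up the problem for the poset of idempotents. He reached the same conclusion for \emph{continuous} maps and \emph{separable} infinite dimensional complex Hilbert spaces. On the same spaces he treated the projections and the selfadjoint operators, where continuity was not needed. Further results on quantum structures consisting of selfadjoint operators were obtained by Barczy and T\'oth \cite{BT} and by Gyenti and Moln\'ar \cite{GyM}. Our aim is to free Moln\'ar's theorem on idempotents from both hypotheses and to find out what remains of it in Banach spaces.

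We use the following notation. Throughout, $X$ is an infinite dimensional Banach space over $\F=\R$ or $\C$, with dual $X^*$ and algebra of bounded linear operators $B(X)$. The set $\SPX$ of idempotents in $B(X)$ is ordered by $Q\le P$ if $PQ=QP=Q$. Idempotents $P,Q$ are orthogonal if $PQ=QP=0$. The dimension of a Banach space is the least cardinality of a subset with dense linear span, and $\rank P$ is the dimension of the range $\ran P$. For $x\in X$ and $f\in X^*$ we write $[x]=\F x$ and $(x\ot f)z=f(z)x$. If $h$ is a field endomorphism of $\F$, then an additive map $T$ is $h$-linear if $T(ax)=h(a)Tx$ for all $a$ and $x$.

The automorphisms of the poset $\SPX$ were described by Ovchinnikov \cite{Ovc} for Hilbert spaces and by \v Semrl \cite{Sem05a, Sem05b} in general. They are the maps
\begin{equation}\label{E:aut}
P\longmapsto APA^{-1},\qquad P\longmapsto AP^*A^{-1}.
\end{equation}
Here $A$ is a bounded linear or conjugate-linear bijection, from $X$ onto $X$ in the first formula and from $X^*$ onto $X$ in the second. Maps of the second kind occur only if $X$ is reflexive.\footnote{In \cite{Sem05b} the form \eqref{E:aut} is proved for the bijections of the set of rank-one idempotents which preserve orthogonality in both directions. This covers order automorphisms. Indeed, two rank-one idempotents share their range or their kernel if and only if they have more than one upper bound of rank two. They are orthogonal if and only if no rank-one idempotent is in this relation to both. Finally, an idempotent is determined by the rank-one idempotents below it.} We regard the maps \eqref{E:aut} as defined on all of $B(X)$. They are then real-linear ring automorphisms, respectively antiautomorphisms. They preserve the rank of idempotents, because a reflexive space has the same dimension as its dual.

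A family $(e_\gamma)_{\gamma\in\Gamma}$, of any cardinality, is a \emph{symmetric basis} of $X$ if every vector has a unique unconditionally convergent expansion $\sum a_\gamma e_\gamma$ and every permutation of the family extends to a bounded operator. Every Hilbert space has a symmetric basis, and so do $c_0(\Gamma)$ and $\ell_p(\Gamma)$ for $1\le p<\infty$.

\vskip .3cm
Our main result reads as follows.

\begin{theorem}\label{T:1}
Let $X$ be an infinite dimensional real or complex Hilbert space or, more generally, an infinite dimensional Banach space with a symmetric basis. Let $\phi:\SPX\to\SPX$ be any map with the following property:
\begin{itemize}
\item[$(*)$] whenever $P,Q\in\SPX$ and $PQ=0$, there is an automorphism $\theta$ of the poset $\SPX$ with $\phi(P)=\theta(P)$ and $\phi(Q)=\theta(Q)$.
\end{itemize}
Then $\phi$ is an automorphism. In particular, all 2-local automorphisms of $\SPX$ are automorphisms.
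\end{theorem}

One would like to have the last assertion for all Banach spaces. It is false in that generality, and among separable spaces we can say exactly where it fails. Recall that $X$ is \emph{indecomposable} if every idempotent on $X$ has finite dimensional range or kernel. A \emph{proper subquotient} of $X$ is a space $M/N$, where $N\subset M$ are closed subspaces of $X$ and $(M,N)\neq(X,\{0\})$.

\begin{theorem}\label{T:2}
For a separable infinite dimensional real or complex Banach space $X$ the following are equivalent.
\begin{itemize}
\item[(i)] Some 2-local automorphism of $\SPX$ is not an automorphism.
\item[(ii)] $X$ is indecomposable and isomorphic to a proper subquotient of itself.
\end{itemize}
\end{theorem}

After the proof we shall see that (ii) holds for a space of Gowers and Maurey, where the map in (i) can even be chosen continuous, and that it fails for all hereditarily indecomposable spaces.

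In Theorem \ref{T:1} the pairs with $PQ=0$ cannot be replaced by the commuting pairs, although these include all comparable and all orthogonal ones. To see this, let $H$ be an infinite dimensional Hilbert space. Call two idempotents almost orthogonal if both of their products have finite rank. Let $\mathcal F$ be a maximal subset of $SP(H)$ which contains $I$ and in which no two elements are almost orthogonal. Exactly one of $P$, $I-P$ belongs to $\mathcal F$. For if neither did, they would be almost orthogonal to some $E\in\mathcal F$ and $F\in\mathcal F$, respectively, and then $EF=EPF+E(I-P)F$ and likewise $FE$ would have finite rank. Let $\chi$ be the characteristic function of $\mathcal F$, identify $H\oplus\F$ with $H$, and put $\phi(P)=P\oplus\chi(P)$. This map is not surjective. If $P,Q$ commute, then passing to $\phi(P),\phi(Q)$ adds one dimension to one of their four joint eigenspaces, and that eigenspace is infinite dimensional. So the two pairs are similar.

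Infinite dimensionality is needed as well. On $\C^n$, $n\ge2$, apply a nonsurjective field endomorphism of $\C$ to the matrix entries. This gives a nonsurjective 2-local automorphism, since on each finitely generated subfield the endomorphism agrees with an automorphism of $\C$. The same phenomenon for matrix groups is described in \cite{MS}.

For the proofs we need four lemmas. The first two replace idempotents by subspaces, a point of view used for bijective maps by Plevnik and \v Semrl \cite{PS}. Let $\CX$ be the set of complemented closed subspaces of $X$. We call a map $\rho:\CX\to\CX$ \emph{admissible} if
\begin{itemize}
\item[(A1)] $X=M\oplus N$ implies $X=\rho(M)\oplus\rho(N)$;
\item[(A2)] $M\subset N$ implies $\rho(M)\subset\rho(N)$ and $\dim\rho(N)/\rho(M)=\dim N/M$.
\end{itemize}
For such a map and for $P\in\SPX$, let $\widehat P$ be the idempotent with range $\rho(\ran P)$ and kernel $\rho(\ker P)$. Observe that
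\begin{equation}\label{E:gap}
Q\le P\quad\Longrightarrow\quad \widehat Q\le\widehat P\ \text{ and }\ \rank(\widehat P-\widehat Q)=\rank(P-Q).
\end{equation}

\begin{lemma}\label{L:red}
Let $X$ be any infinite dimensional Banach space and let $\phi:\SPX\to\SPX$ satisfy $(*)$. Then there are an automorphism $\alpha$ of $\SPX$ and an admissible map $\rho$ such that $\alpha(\phi(P))=\widehat P$ for all $P\in\SPX$.
\end{lemma}

\begin{proof}
The pair $P,I-P$ shows that $\phi(I-P)=I-\phi(P)$. Hence $\phi$ agrees with an automorphism at $P,Q$ also when $(I-P)Q=0$ or $Q(I-P)=0$, that is, when $\ran Q\subset\ran P$ or $\ker P\subset\ker Q$. In particular, $\phi$ preserves rank and order, and
\begin{equation}\label{E:gapphi}
\rank(\phi(P)-\phi(Q))=\rank(P-Q)\qquad(Q\le P).
\end{equation}
The relations of having the same range and of having the same kernel are preserved by automorphisms of the first kind and interchanged by those of the second kind. So if two distinct idempotents share their range or their kernel, then their images under $\phi$ are distinct and share their range or their kernel.

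For nonzero $x\in X$ and $f\in X^*$, let $\cL_x$ be the set of idempotents with range $[x]$ and $\cR_f$ the set of idempotents with kernel $\ker f$. If two distinct idempotents share their range, no idempotent can share its kernel with both, and vice versa. Therefore $\phi$ maps each of the sets $\cL_x$, $\cR_f$ into exactly one such set. We say that the original set has type $\cL$ or type $\cR$ accordingly.

If $f(x)=1$, then $\cL_x$ and $\cR_f$ have different types. Otherwise, as they have the common element $x\ot f$, they would be mapped into one and the same set, in which no product of two elements is zero. But we can choose $y\notin[x]$ with $f(y)=1$ and $g\in X^*$ with $g(x)=1$, $g(y)=0$. Then $(x\ot g)(y\ot f)=0$, so by $(*)$ one of the two products of $\phi(x\ot g)$ and $\phi(y\ot f)$ is zero, a contradiction.

For any two nonzero vectors there is a functional vanishing at neither. Thus all the sets $\cL_x$ have the same type. If it is $\cL$, let $\alpha$ be the identity. If it is $\cR$, let $\alpha$ be an automorphism agreeing with $\phi$ at two distinct points of some $\cL_x$; it is necessarily of the second kind. We replace $\phi$ by $\alpha\circ\phi$, which again satisfies $(*)$. Now the elements of $\phi(\cL_x)$ have a common one-dimensional range $\xi[x]$.

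If $0\ne x\in\ran P$, then some element of $\cL_x$ lies below $P$, and so $\xi[x]\subset\ran\phi(P)$. Passing to $I-P$ we see that $0\neq x\in\ker P$ implies $\xi[x]\subset\ker\phi(P)$. Hence $\xi[x]\ne\xi[y]$ for linearly independent $x,y$. Using a rank-two idempotent onto $[x]+[y]$ we then get
\begin{equation}\label{E:line}
\xi[x-y]\subset\xi[x]+\xi[y].
\end{equation}

Let $P\ne Q$ have the same range. We claim that so do $\phi(P)$ and $\phi(Q)$. If not, they have a common kernel $K$. Choose $x\in\ker P$ with $Qx\neq0$ and put $y=x-Qx\in\ker Q$. Since $Qx\in\ran P$, the vectors $x,y$ are linearly independent. Both $\xi[x]$ and $\xi[y]$ lie in $K$, so $\xi[Qx]\subset K$ by \eqref{E:line}. This contradicts $\xi[Qx]\subset\ran\phi(P)$.

Consequently $\rho(\ran P)=\ran\phi(P)$ defines a map on $\CX$. We have $\rho(\ker P)=\ran\phi(I-P)=\ker\phi(P)$, which gives (A1) and $\phi(P)=\widehat P$. If $M\subset N$ are the ranges of idempotents $Q_0$ and $P$, then $Q=Q_0P$ is an idempotent with range $M$ and $Q\le P$. So (A2) follows from monotonicity and \eqref{E:gapphi}.
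\end{proof}

In the next proof we use the fundamental theorem of projective geometry in the following form \cite{Fau}. Let $\xi$ be an injective map of the set of one-dimensional subspaces of $X$ into itself, whose values do not all lie in a two-dimensional subspace. Suppose that $[z]\subset[x]+[y]$ implies $\xi[z]\subset\xi[x]+\xi[y]$. Then $\xi[x]=[Tx]$ for some field endomorphism $h$ and some injective $h$-linear map $T$.

\begin{lemma}\label{L:adm}
Let $X$ be any infinite dimensional Banach space and let $\rho$ be admissible. There are injective $h$-linear maps $T:X\to X$ and $S:X^*\to X^*$, where $h$ is the identity or complex conjugation, such that
\begin{equation}\label{E:TS}
(Sf)(Tx)=h(f(x)),\qquad \widehat PT=TP,\qquad \widehat P^{\,*}S=SP^*
\end{equation}
for all $x\in X$, $f\in X^*$ and $P\in\SPX$. Moreover, with
\[
Y=\overline{T(X)},\qquad Z=\bigcap_{f\in X^*}\ker Sf,
\]
the following hold.
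\begin{itemize}
\item[(a)] If $Q\le P$ and $P-Q=\sum_{i=1}^n x_i\ot f_i$ with $f_i(x_j)=\delta_{ij}$, then $\widehat P-\widehat Q=\sum_{i=1}^n Tx_i\ot Sf_i$.
\item[(b)] The inverse of $T$ extends to a bounded $h$-linear surjection $R:Y\to X$ with kernel $Y\cap Z$.
\item[(c)] If $Y=X$ and $Z=\{0\}$, then $T$ is a bounded bijection and $\widehat P=TPT^{-1}$ for all $P\in\SPX$.
\end{itemize}
\end{lemma}

\begin{proof}
The subspaces $\rho(\{0\})\subset\rho(X)$ are complementary, so they are $\{0\}$ and $X$. Thus $\rho$ preserves dimension and codimension. For nonzero $x$ and $f$, conditions (A1) and (A2) show that $\rho([x])\subset\rho(\ker f)$ if and only if $f(x)=0$. Hence $\rho$ sends finitely many independent one-dimensional subspaces to independent ones, and $\rho([x]+[y])=\rho([x])+\rho([y])$. The theorem just quoted gives a field endomorphism $h$ and an injective $h$-linear $T$ with $\rho([x])=[Tx]$. It follows that $T(M)\subset\rho(M)$ for all $M\in\CX$, and therefore $\widehat PT=TP$.

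Put $S0=0$. For $f\ne0$ choose $x_0$ with $f(x_0)=1$, and let $Sf\in X^*$ be the functional with kernel $\rho(\ker f)$ and $(Sf)(Tx_0)=1$. As $x-f(x)x_0\in\ker f$, the first identity in \eqref{E:TS} holds for every $x$.

In the real case $h$ is the identity. In the complex case we use an argument going back to Kakutani and Mackey \cite{KM}. If $h$ is neither the identity nor conjugation, then it is discontinuous, hence unbounded on every neighbourhood of $0$. Take unit vectors $x_n$ and functionals $f_n$ with $f_m(x_n)=\delta_{mn}$, and scalars $a_n$ with $|a_n|\le2^{-n}$ and $|h(a_n)|>n\|Sf_n\|$. For $x=\sum a_nx_n$ we have $h(a_n)=(Sf_n)(Tx)$. So $\|Tx\|>n$ for all $n$, which is absurd.

To see that $S$ is injective and $h$-linear, let $F$ be a finite dimensional subspace of $X^*$ and let $F'$ be the annihilator of $\rho(\bigcap_{f\in F}\ker f)$. Then $S(F)\subset F'$ and $\dim F'=\dim F$. The map $g\mapsto h\circ g\circ T$, from $F'$ into the algebraic dual of $X$, is $h$-linear and sends $Sf$ to $f$. By dimension it is a bijection onto $F$, and $S|_F$ is its inverse. Next, $P^*f$ vanishes on $\ker P$ and $(I-P)^*f$ vanishes on $\ran P$. Hence $SP^*f$ vanishes on $\ker\widehat P$ and $S(I-P)^*f$ vanishes on $\ran\widehat P$. This proves the last identity in \eqref{E:TS}.

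(a) By \eqref{E:gap} and \eqref{E:TS}, the idempotent $\widehat P-\widehat Q$ has rank $n$, it fixes the vectors $Tx_i$, and its adjoint fixes the functionals $Sf_i$. Since $(Sf_i)(Tx_j)=\delta_{ij}$, the formula follows.

(b) We have $|f(x)|\le\|Sf\|\,\|Tx\|$. So the set $\{x:\|Tx\|\le1\}$ is weakly bounded, and hence bounded. Thus $T^{-1}:T(X)\to X$ is bounded and extends to $Y$. By continuity the extension $R$ satisfies $(Sf)(y)=h(f(Ry))$ for $y\in Y$, which identifies its kernel.

(c) In this case $R$ is a bounded bijection of $X$, and $T=R^{-1}$.
\end{proof}

The main task is to show that $Y=X$ and $Z=\{0\}$. The corresponding step in \cite{Mol01} uses almost disjoint sets to produce too many orthogonal idempotents, and then uses continuity. We keep the idea of counting orthogonal idempotents. However, we do not know that $P\mapsto\widehat P$ is additive on orthogonal idempotents of infinite rank, so we work with chains. Continuity will be replaced by elementary matrix operations. The chains come from a standard diagonal construction of set theory.

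\begin{lemma}\label{L:chain}
A set of infinite cardinality $\lambda$ has subsets $D_\alpha$ $(\alpha<\lambda^+)$ such that
\[
|D_\alpha\setminus D_\beta|<\lambda,\qquad|D_\beta\setminus D_\alpha|=\lambda\qquad(\alpha<\beta<\lambda^+).
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the cofinality of $\lambda$ and let $(\delta_i)_{i<\mu}$ be a strictly increasing sequence of ordinals cofinal in $\lambda$. Let $\nu_i\le\lambda$ be the least infinite regular cardinal greater than $\delta_i$. For every $\beta<\lambda^+$ fix an injection $j_\beta:\beta\to\lambda$, and define recursively
\[
g_\beta(i)=\sup\{g_\alpha(i)+1:\alpha<\beta,\ j_\beta(\alpha)<\delta_i\}\qquad(i<\mu).
\]
By induction and the regularity of $\nu_i$ we have $g_\beta(i)<\nu_i$. Consider the subsets
\[
D_\beta=\{(i,s,t):i<\mu,\ s<g_\beta(i),\ t<\delta_i\}
\]
of $\mu\times\lambda\times\lambda$. Given $\alpha<\beta$, choose $k<\mu$ with $j_\beta(\alpha)<\delta_k$. Then $g_\alpha(i)<g_\beta(i)$ for all $i\ge k$. So $D_\alpha\setminus D_\beta$ is covered by the sets $\{i\}\times g_\alpha(i)\times\delta_i$ with $i<k$. Each of these has fewer than $\nu_k$ elements, and $k\le\delta_k<\nu_k$. Hence $|D_\alpha\setminus D_\beta|<\nu_k\le\lambda$. On the other hand, $D_\beta\setminus D_\alpha$ contains the triples $(i,g_\alpha(i),t)$ with $i\ge k$ and $t<\delta_i$, whose last coordinates exhaust $\lambda$.
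\end{proof}

\begin{lemma}\label{L:van}
Let $X$ have a symmetric basis and let $W$ be a Banach space. Suppose that $\psi:\SPX\to SP(W)$ has the following properties:
\begin{itemize}
\item[(a)] $\psi(I-P)=I-\psi(P)$, and $PQ=0$ implies $\psi(P)\psi(Q)=0$;
\item[(b)] if $Q\le P$ and $\lambda=\rank(P-Q)$, then $\psi(P)-\psi(Q)$ is zero when $\lambda$ is finite, and has rank at most $\lambda$ when $\lambda$ is infinite.
\end{itemize}
Then $W=\{0\}$.
\end{lemma}

\begin{proof}
By (a), the map $\psi$ preserves inclusion of ranges and inclusion of kernels. In particular, it is monotone. Let $\mathbf E=(E_1,E_2,E_3)$ be a triple of pairwise orthogonal idempotents on $X$ with sum $I$. We call it \emph{null} if $\psi(E_1)=\psi(E_1+E_2)$.

An operator $G=I+N$, where $N\in B(X)$ and $N=E_iNE_j$ for some $i\ne j$, will be called elementary for $\mathbf E$. Its inverse $I-N$ is elementary too. We assert that if $\mathbf E$ is null, then so is $G\mathbf EG^{-1}$. If $i<j$, then conjugation by $G$ changes neither the range of $E_1$ nor that of $E_1+E_2$. So the idempotents
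\[
\psi(GE_1G^{-1})\le\psi(G(E_1+E_2)G^{-1})
\]
have the same range, and hence they are equal. If $i>j$, the same argument applies to the kernels. Further, if $G$ is elementary for $\mathbf E$ and $K$ is invertible, then $KGK^{-1}$ is elementary for $K\mathbf EK^{-1}$ and conjugates that triple to $(KG)\mathbf E(KG)^{-1}$. By induction on the number of factors, our assertion extends to all finite products $G$ of operators elementary for $\mathbf E$.

Let $(e_\gamma)_{\gamma\in\Gamma}$ be the basis, let $\kappa=|\Gamma|$, and let $P_A$ be the coordinate projection associated with $A\subset\Gamma$. We call a partition $(A_1,A_2,A_3)$ of $\Gamma$ null if $(P_{A_1},P_{A_2},P_{A_3})$ is null. We next show that \emph{this property depends only on the cardinalities $(|A_1|,|A_2|,|A_3|)$.}

Let the partition be null, and let $C\subset A_i$, $D\subset A_j$, where $i\ne j$ and $|C|=|D|$. Choose an involution of $\Gamma$ which exchanges $C$ and $D$ and fixes the other points, and let $\Pi$ be the operator it induces. Put $U=\Pi P_C$ and $V=\Pi P_D$. The product of elementary operators
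\[
(I+U)(I-V)(I+U)
\]
sends $e_\gamma$ to $\Pi e_\gamma$ for $\gamma\in C$, sends it to $-\Pi e_\gamma$ for $\gamma\in D$, and fixes the other basis vectors. So the partition obtained by exchanging $C$ and $D$ is null. If $\tau$ is any permutation of $\Gamma$ with $\tau^2=\mathrm{id}$, then $(\tau A_1,\tau A_2,\tau A_3)$ arises from three such exchanges, namely of $A_i\cap\tau A_j$ with $A_j\cap\tau A_i$ for $i<j$. Hence it is null. Every permutation is a product of two such $\tau$, since on each of its cycles, finite or infinite, $n\mapsto n+1$ is the product of $n\mapsto-n$ and $n\mapsto1-n$. Two partitions with the same cardinalities differ by a permutation, and the claim follows.

We now prove by induction on the cardinal $\lambda\le\kappa$ that the partitions with cardinalities $(\kappa,\lambda,\kappa)$ are null. For finite $\lambda$ this is part of (b). Let $\lambda$ be infinite and assume the statement for all smaller cardinals. Take a partition $(A,C,B)$ with cardinalities $(\kappa,\lambda,\kappa)$ and write
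\[
F(D)=\psi(P_{A\cup D})\qquad(D\subset C).
\]
If $D,D'\subset C$ and $|D\setminus D'|<\lambda$, then the induction hypothesis gives $F(D)=F(D\cap D')\le F(D')$. Thus for the sets $D_\alpha\subset C$ of Lemma \ref{L:chain} the idempotents $F(D_\alpha)$ increase with $\alpha$. The differences
\[
G_\alpha=F(D_{\alpha+1})-F(D_\alpha)\qquad(\alpha<\lambda^+)
\]
are therefore pairwise orthogonal idempotents. Their ranges lie in the range of $F(C)-F(\emptyset)$, which by (b) has a dense subset of cardinality at most $\lambda$.

Suppose that all the $G_\alpha$ are nonzero, and choose unit vectors $w_\alpha\in\ran G_\alpha$. For some integer $n$ there are $\lambda^+$ indices with $\|G_\alpha\|\le n$. For any two of them,
\[
1=\|G_\alpha(w_\alpha-w_\beta)\|\le n\|w_\alpha-w_\beta\|.
\]
This is incompatible with the size of the dense subset. So $G_\alpha=0$ for some $\alpha$, and then
\[
F(D_\alpha\cap D_{\alpha+1})=F(D_\alpha)=F(D_{\alpha+1}).
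\]
As $|D_{\alpha+1}\setminus D_\alpha|=\lambda$, we have found one null partition with cardinalities $(\kappa,\lambda,\kappa)$. Hence all of them are null, and the induction is complete.

Finally, split $\Gamma$ into three sets $A,B,C$ of cardinality $\kappa$. The case $\lambda=\kappa$ yields
\[
\psi(P_A)=\psi(P_{A\cup B})=\psi(P_B)=\psi(P_{B\cup C})=I-\psi(P_A).
\]
An idempotent can equal its complement only on the zero space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:1}]
By Lemma \ref{L:red} it suffices to show that every admissible map $\rho$ on $\CX$ is induced by a bounded linear or conjugate-linear bijection. Let $T,S,Y,Z$ be as in Lemma \ref{L:adm}. By \eqref{E:TS}, the closed subspaces $Y$ and $Z$ are invariant under every $\widehat P$. Let $\psi(P)$ be the idempotent which $\widehat P$ induces on
\[
W=(X/Y)\oplus Z.
\]
We check the hypotheses of Lemma \ref{L:van}. The map $P\mapsto\widehat P$ preserves complements. It also preserves zero products, because $PQ=0$ means $\ran Q\subset\ker P$. Hence $\psi$ satisfies (a). Let $Q\le P$. If $P-Q$ has finite rank, then by Lemma \ref{L:adm}(a) the operator $\widehat P-\widehat Q$ maps into $Y$ and vanishes on $Z$, so $\psi(P)=\psi(Q)$. If $P-Q$ has infinite rank $\lambda$, then $\ran(\widehat P-\widehat Q)$ has dimension $\lambda$ by \eqref{E:gap}. The range of $\psi(P)-\psi(Q)$ is the direct sum of a continuous image and a closed subspace of that space, so its dimension is at most $\lambda$.

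We conclude that $W=\{0\}$, and Lemma \ref{L:adm}(c) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:2}]
Assume that (ii) fails, and let $\phi$ be a 2-local automorphism of $\SPX$. By Lemma \ref{L:red} we may suppose that $\phi(P)=\widehat P$ for an admissible map. With the notation of Lemma \ref{L:adm}, we must show that $Y=X$ and $Z=\{0\}$.

Suppose first that there is an idempotent $E$ whose range and kernel are both infinite dimensional. As in \cite{Sem97}, we use a test operator with simple eigenvalues. Here it has to be a difference of two idempotents. Every separable Banach space has a Markushevich basis, that is, a biorthogonal system whose vectors span a dense subspace and whose functionals separate points \cite[Proposition 1.f.3]{LT}. Take such systems $(u_n,u_n^*)$ in $\ran E$ and $(v_n,v_n^*)$ in $\ker E$, and extend the functionals by zero on the other summand. Choose distinct numbers $t_n>0$ so small that the series
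\[
U=\sum_n t_n\,u_n\ot v_n^*,\qquad V=\sum_n t_n\,v_n\ot u_n^*
\]
converge in norm. Then $P=E+U$ and $Q=E-V$ are idempotents. Put $D=P-Q=U+V$. The vectors $u_n\pm v_n$ and the functionals $(u_n^*\pm v_n^*)/2$ form a Markushevich basis $(x_k,f_k)$ of $X$, and
\[
Dx_k=s_kx_k,\qquad D^*f_k=s_kf_k,
\]
where the $s_k$ are the distinct real numbers $\pm t_n$.

Let $\theta$ be an automorphism agreeing with $\phi$ at $P$ and $Q$. Set $D'=\theta(D)=\phi(P)-\phi(Q)$ and $E_k=\theta(x_k\ot f_k)$. The $E_k$ are pairwise orthogonal rank-one idempotents, and $D'E_k=E_kD'=s_kE_k$. Their ranges span a dense subspace and their kernels intersect in $\{0\}$. (If $\theta$ is of the second kind, then $X$ is reflexive, so the $f_k$ span a dense subspace of $X^*$.) By \eqref{E:TS},
\[
D'Tx_k=s_kTx_k,\qquad (Sf_k)\circ D'=s_kSf_k.
\]
Hence $E_jTx_k=0$ and $(Sf_k)\circ E_j=0$ for $j\ne k$. It follows that $Tx_k-E_kTx_k$ lies in the kernel of every $E_j$, and that $Sf_k-(Sf_k)\circ E_k$ vanishes on the range of every $E_j$. So both are zero. As $T$ and $S$ are injective, we obtain $[Tx_k]=\ran E_k$ and $\ker Sf_k=\ker E_k$ for all $k$. Therefore $Y=X$ and $Z=\{0\}$.

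Suppose next that $X$ is not isomorphic to a proper subquotient of itself. Consider the surjection $R:Y\to X$ of Lemma \ref{L:adm}(b). If it is linear, then $Y=X$ and $Z=\ker R=\{0\}$. If it is conjugate-linear, we get the same conclusion by composing it with a bounded conjugate-linear bijection of $X$, provided that one exists. To find one, take a biorthogonal system $(x_k,f_k)_{k=1}^4$ and the idempotents
\begin{align*}
P&=x_1\ot f_1+x_3\ot f_3,\\
Q&=x_1\ot(f_1+f_2)+(ix_3+(1-i)x_4)\ot(f_3+f_4).
\end{align*}
They satisfy
\[
\dim(\ran P+\ran Q)=3,\quad\dim(\ran P^*+\ran Q^*)=4,\quad\tr PQ=1+i.
\]
By Lemma \ref{L:adm}(a), the ranges of $\phi(P)$ and $\phi(Q)$ span a space of dimension $3$, and $\tr\phi(P)\phi(Q)=1-i$. The first fact shows that an automorphism agreeing with $\phi$ at $P,Q$ is of the first kind. The second shows that the operator implementing it is conjugate-linear. This proves that (i) implies (ii).

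Conversely, assume (ii). There are a closed subspace $M\subset X$ and a bounded linear surjection $R:M\to X$ such that $M\ne X$ or $\ker R\ne\{0\}$. Using Hamel bases and the Hahn--Banach theorem, choose linear maps $T:X\to M$ and $S:X^*\to X^*$, not necessarily bounded, with $RT=I$ and $(Sf)|_M=f\circ R$. Then $(Sf)(Tx)=f(x)$. Let $F(X)$ be the ideal of finite rank operators in $B(X)$. The formulas
\[
\Phi(I)=I,\qquad\Phi(x\ot f)=Tx\ot Sf
\]
define an endomorphism of the algebra $\F I+F(X)$. Since $X$ is indecomposable, this algebra contains $\SPX$. Let $\phi$ be the restriction of $\Phi$ to $\SPX$.

Any two idempotents belong to $\F I+EB(X)E$ for some finite rank idempotent $E=\sum_{k=1}^nx_k\ot f_k$, where $f_j(x_k)=\delta_{jk}$. The idempotent $\Phi(E)$ also has rank $n$. Closed subspaces of the same finite codimension are isomorphic, so there is an invertible $A\in B(X)$ which maps $\ker E$ onto $\ker\Phi(E)$ and each $x_k$ to $Tx_k$. Then $A(x_j\ot f_k)A^{-1}=Tx_j\ot Sf_k$ for all $j,k$. Thus $\phi$ is a 2-local automorphism. If it were surjective, every rank-one idempotent would have the form $Tx\ot Sf$, and so $T(X)=X$. This would force $M=X$ and $\ker R=\{0\}$. Hence (i) holds.
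\end{proof}

Separability was used only for decomposable spaces, so the criterion is valid for every indecomposable space. Nonseparable decomposable spaces without a symmetric basis are not classified here.

Both alternatives occur among indecomposable spaces. Gowers and Maurey \cite[(4.2), Theorem 13 and its proof]{GM97} constructed an indecomposable space with a Schauder basis on which the right shift $T$ and the left shift $R$ are bounded. It satisfies (ii). Taking $S=R^*$ above, we get the nonsurjective 2-local automorphism
\[
\phi(P)=\begin{cases}TPR&\text{if $P$ has finite rank},\\ I-T(I-P)R&\text{otherwise}.\end{cases}
\]
It is continuous, since the two classes of idempotents are at distance at least $1$. So the theorem of \cite{Mol01} fails for this space even with continuity assumed. In contrast, the 2-local automorphisms of the algebra $B(X)$ are automorphisms whenever $X$ has a Schauder basis \cite{Mol03}.

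Now let $X$ be hereditarily indecomposable, which means that all its infinite dimensional closed subspaces are indecomposable \cite{GM93}. Let $R$ be a bounded linear surjection of a closed subspace $M$ onto $X$, and let $J:M\to X$ be the inclusion. Every operator on $M$ is upper semi-Fredholm or strictly singular. Otherwise it would be bounded below on one infinite dimensional subspace and have much smaller norm on another, and these would form a topological direct sum. The strictly singular operators form a linear space not containing $J$, so this space misses one of the open segments from $J$ to $R$ and from $J$ to $-R$. The corresponding closed segment consists of semi-Fredholm operators, and the index is constant along it \cite[Chapter IV, \S5]{Kat}. Since $J$ is injective and $R$ is surjective, that index is zero. Hence $M=X$ and $\ker R=\{0\}$, so (ii) fails.

We turn to the other two structures considered in \cite{Mol01}. Let $P(H)$ be the set of selfadjoint projections on an infinite dimensional Hilbert space $H$, identified with the set of closed subspaces. By theorems of Mackey \cite{Mac} and of Fillmore and Longstaff \cite{FL}, its order automorphisms are the maps $M\mapsto A(M)$, where $A$ is a bounded linear or conjugate-linear bijection of $H$. The automorphisms of $P(H)$ as an orthomodular poset are those which also commute with $P\mapsto I-P$.

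\begin{proposition}
Let $H$ be a real or complex Hilbert space of any infinite dimension. Whether $P(H)$ is regarded as a poset or as an orthomodular poset, all of its 2-local automorphisms are automorphisms.
\end{proposition}

\begin{proof}
Conditions (A1) and (A2) involve two subspaces at a time and hold for order automorphisms. So in either case a 2-local automorphism is an admissible map. In the proof of Theorem \ref{T:1} we showed that such a map is induced by a bounded linear or conjugate-linear bijection. Hence it is an order automorphism. In the orthomodular case, the pairs $P,I-P$ show that it commutes with the orthocomplementation.
\end{proof}

Finally, let $H$ be complex and let $B(H)_h$ be the Jordan ring of selfadjoint operators, with the product $AB+BA$. An automorphism of this ring preserves squares, hence order, and so it is real-linear. Its complexification is a Jordan *-automorphism of $B(H)$, which is a *-automorphism or a *-antiautomorphism by Herstein's theorem \cite{Her}. Thus, as in the separable case, the automorphisms are the maps $A\mapsto UAU^*$ with $U$ unitary or antiunitary. With the Proposition at hand, the argument of \cite{Mol01} applies in every infinite dimension.

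\begin{corollary}
If $H$ is a complex Hilbert space of any infinite dimension, then the 2-local automorphisms of the Jordan ring $B(H)_h$ are precisely its automorphisms.
\end{corollary}

\begin{proof}
A 2-local automorphism $\phi$ of $B(H)_h$ restricts to a 2-local automorphism of the orthomodular poset $P(H)$. By the Proposition, the restriction is induced by a bounded linear or conjugate-linear bijection $T$ which preserves orthogonality. Then $T^*T$ leaves every one-dimensional subspace invariant, so $T$ is a multiple of a unitary or antiunitary operator. After composing $\phi$ with an automorphism, we may assume that it fixes all projections.

Let $A\in B(H)_h$, let $x$ be a unit vector, and let $E$ be the projection onto $[x]$. Apply an automorphism agreeing with $\phi$ at $A$ and $E$ to the identity $EAE=\la Ax,x\ra E$. We get $E\phi(A)E=\la Ax,x\ra E$, that is, $\la\phi(A)x,x\ra=\la Ax,x\ra$. Since $x$ is arbitrary, $\phi(A)=A$.
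\end{proof}

\begin{thebibliography}{99}

\bibitem{AK}
Sh.A. Ayupov and K.K. Kudaybergenov,
\emph{2-local derivations and automorphisms on $B(H)$},
J. Math. Anal. Appl. \textbf{395} (2012), 15--18.

\bibitem{BT}
M. Barczy and M. T\'oth,
\emph{Local automorphisms of the sets of states and effects on a Hilbert space},
Rep. Math. Phys. \textbf{48} (2001), 289--298.

\bibitem{Fau}
C.-A. Faure,
\emph{An elementary proof of the fundamental theorem of projective geometry},
Geom. Dedicata \textbf{90} (2002), 145--151.

\bibitem{FL}
P.A. Fillmore and W.E. Longstaff,
\emph{On isomorphisms of lattices of closed subspaces},
Canad. J. Math. \textbf{36} (1984), 820--829.

\bibitem{Fos}
A. Fo\v sner,
\emph{A note on local automorphisms},
Czechoslovak Math. J. \textbf{56} (2006), 981--986.

\bibitem{GM93}
W.T. Gowers and B. Maurey,
\emph{The unconditional basic sequence problem},
J. Amer. Math. Soc. \textbf{6} (1993), 851--874.

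\bibitem{GM97}
W.T. Gowers and B. Maurey,
\emph{Banach spaces with small spaces of operators},
Math. Ann. \textbf{307} (1997), 543--568.

\bibitem{GyM}
B. Gyenti and L. Moln\'ar,
\emph{On local automorphisms of some quantum mechanical structures of Hilbert space operators},
New York J. Math. \textbf{26} (2020), 1444--1472.

\bibitem{Her}
I.N. Herstein,
\emph{Jordan homomorphisms},
Trans. Amer. Math. Soc. \textbf{81} (1956), 331--341.

\bibitem{KM}
S. Kakutani and G.W. Mackey,
\emph{Ring and lattice characterizations of complex Hilbert space},
Bull. Amer. Math. Soc. \textbf{52} (1946), 727--733.

\bibitem{Kat}
T. Kato,
\emph{Perturbation Theory for Linear Operators},
Springer, 1966.

\bibitem{LT}
J. Lindenstrauss and L. Tzafriri,
\emph{Classical Banach Spaces I},
Springer, 1977.

\bibitem{Mac}
G.W. Mackey,
\emph{Isomorphisms of normed linear spaces},
Ann. Math. \textbf{43} (1942), 244--260.

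\bibitem{Mol01}
L. Moln\'ar,
\emph{Local automorphisms of some quantum mechanical structures},
Lett. Math. Phys. \textbf{58} (2001), 91--100.

\bibitem{Mol03}
L. Moln\'ar,
\emph{Local automorphisms of operator algebras on Banach spaces},
Proc. Amer. Math. Soc. \textbf{131} (2003), 1867--1874.

\bibitem{MS}
L. Moln\'ar and P. \v Semrl,
\emph{Local automorphisms of some classical groups},
arXiv:2604.24299.

\bibitem{Ovc}
P.G. Ovchinnikov,
\emph{Automorphisms of the poset of skew projections},
J. Funct. Anal. \textbf{115} (1993), 184--189.

\bibitem{PS}
L. Plevnik and P. \v Semrl,
\emph{Maps preserving complementarity of closed subspaces of a Hilbert space},
Canad. J. Math. \textbf{66} (2014), 1143--1166.

\bibitem{Sem97}
P. \v Semrl,
\emph{Local automorphisms and derivations on $B(H)$},
Proc. Amer. Math. Soc. \textbf{125} (1997), 2677--2680.

\bibitem{Sem05a}
P. \v Semrl,
\emph{Maps on idempotents},
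Studia Math. \textbf{169} (2005), 21--44.

\bibitem{Sem05b}
P. \v Semrl,
\emph{Non-linear commutativity preserving maps},
Acta Sci. Math. (Szeged) \textbf{71} (2005), 781--819.

\end{thebibliography}

\end{document}
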